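\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[2D quadratic Schr\"odinger equations]{A short proof of global existence for 2D quadratic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Germain, Masmoudi and Shatah on global existence, decay and scattering for quadratic Schr\"odinger equations in the plane. It rests on a Leibniz rule and on $L^2$ estimates for the harmonic oscillator, and uses no multilinear multiplier theorem.
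\end{abstract}

\maketitle

\section{Introduction}

Free Schr\"odinger waves on $\RR^2$ decay like $1/t$, so a quadratic nonlinearity narrowly fails to be an integrable perturbation. Germain, Masmoudi and Shatah~\cite{GMS} proved that small localized solutions are nevertheless global, and scatter, if the nonlinearity is modelled on $u^2$ and $\bar u^2$ and its symbol vanishes at zero frequency. This note proves their theorem again, with the same hypotheses and conclusions, by a contraction argument in physical space.

\subsection{Known results}

\subsubsection*{Data at $t=\infty$}
Wave operators for $u^2$ and $\bar u^2$ in the plane were built by Moriyama, Tonegawa and Tsutsumi~\cite{MTT} and by Shimomura and Tonegawa~\cite{ST}. In these constructions the free wave is corrected by terms which oscillate with a multiple of its phase.

\subsubsection*{The Cauchy problem}
Global solutions for local quadratic nonlinearities containing derivatives were obtained by Delort~\cite{Delort} and by Hayashi and Naumkin~\cite{HN}, among others. For $u^2$ and $\bar u^2$ themselves, Liu~\cite{Liu} recently showed that solutions of size $\eps$ exist up to time $e^{c/\eps}$.

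For the equation considered here, the only proof we know of is the original one. It partitions frequency space according to the space-time resonances of two quadratic and four cubic phases. The resulting terms are estimated with Littlewood--Paley theory, the Coifman--Meyer theorem, and a theorem on trilinear multipliers with flag singularities proved for the purpose. None of this is needed below. We do keep from~\cite{GMS} the splitting of the solution into a quadratic correction and a better localized part, which is a normal form in the sense of Shatah~\cite{Shatah}.

\subsubsection*{Related methods}
The argument closest to ours is that of Kawamoto, Masaki and Miyazaki~\cite{KMM}. They introduced the idea of removing non-gauge-invariant terms with a resolvent of the harmonic oscillator, and of solving the transformed equation by contraction. In the plane they treat sums of terms $|u|^{p-k}u^k$ with $2<p<3$ and $k\geq1$, using one power of the weight; their oscillator is elliptic only for $k\geq 2$. We add two things. The first is a choice of oscillator which also works for negative $k$. The second is a family of norms, with two powers of the weight, in which the output of the resolvent can be put back into the nonlinearity. This is what allows us to reach $p=2$.

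The operators $J_k$ and $L_k$ used below, and the Leibniz rule for $J_k$, are standard for Schr\"odinger systems with several masses; see for instance~\cite{IKS,SS}.

\subsection{The notion of type}

This subsection is only a motivation. Put
\[
L=\p_t+i\Delta,\qquad \theta=-\frac{|x|^2}{4t}.
\]
For large $t$, a solution of $Lu=0$ resembles $t^{-1}e^{i\theta}a(x/t)$. Say that a function has \emph{type $k$} if it is $e^{ik\theta}$ times a slowly varying amplitude. Types add under multiplication and change sign under conjugation. To leading order, $L$ multiplies a function of type $k$ by $ik(1-k)|x|^2/4t^2$. Hence a source of type $k\neq0,1$ can be divided out, except near $x=0$; and near $x=0$ the vanishing of the symbol makes the source small.

On a wave $w$ of type $1$ the nonlinearity produces the types $\pm2$. Dividing them out gives two corrections $g_\pm$, smaller than $w$ in $L^2$ by almost a factor $1/t$. Every other nonlinear term contains one of these corrections. If its type is neither $0$ nor $1$, it is divided out in the same way. Otherwise it can be integrated directly.

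\subsection{Main result}

For $\alpha,\beta\in\mathbb{C}$ and $(t,x)\in[2,\infty)\times\RR^2$, we study
\begin{equation*}
\tag{NLS}
\left\{
\begin{array}{l}
\p_t u+i\Delta u=N(u):=\alpha Q(u,u)+\beta Q(\bar u,\bar u),\\
u(2)=e^{-2i\Delta}u_*,
\end{array}
\right.
\end{equation*}
where
\[
\widehat{Q(U,V)}(\xi)=\int q(\xi,\eta)\widehat U(\eta)\widehat V(\xi-\eta)\,d\eta .
\]
The smooth symbol $q$ agrees with a linear form on $\{|(\xi,\eta)|\leq1\}$ and with the constant $1$ on $\{|(\xi,\eta)|\geq2\}$. Write $f(t)=e^{it\Delta}u(t)$.

\begin{theorem}[Germain, Masmoudi, Shatah]\label{main}
There is $\eps_0>0$ with the following property. If $\|\jx^2u_*\|_2\leq\eps\leq\eps_0$, then $\mathrm{(NLS)}$ has a solution $u\in C([2,\infty);L^2)$ which satisfies, for all $t\geq2$,
\[
\|\jx f\|_2\lesssim\eps,\qquad \||x|^2f\|_2\lesssim\eps+\eps^2t,\qquad \|e^{\pm it\Delta}f\|_\infty\lesssim\frac\eps t .
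\]
Moreover $f(t)$ converges in $L^2$ to a limit $f_\infty$ as $t\to\infty$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The decay estimate is stated in~\cite{GMS} for $e^{it\Delta}f$, whereas the solution is $u=e^{-it\Delta}f$. We prove it for both signs.
\item Of the behaviour of $q$ near the origin, we only use that $q(0,0)=0$.
\item The proof gives $\|f(t)-f_\infty\|_2\lesssim\eps^2t^{-1+\delta}$ for any fixed $\delta\in(0,\frac12)$, with $\eps_0$ depending on $\delta$.
\end{enumerate}
\end{remark}

\subsection{Plan of the proof}

The argument is divided as follows.
\smallskip

\noindent$\bullet$ Section~\ref{transformation} writes $Q$ in physical space and decomposes $u$ as $w+g_++g_-$.

\noindent$\bullet$ Section~\ref{outline} states three estimates and deduces Theorem~\ref{main} from them.

\noindent$\bullet$ Section~\ref{linear} collects the linear inequalities that we need.

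\noindent$\bullet$ Sections~\ref{bilinear}, \ref{sectiong} and~\ref{sectionw} prove the three estimates, which concern $Q$, $g_\pm$ and $w$ respectively.
\smallskip

The only results quoted are the dispersive estimate, two Gagliardo--Nirenberg inequalities, and the diagonalization of the harmonic oscillator by Hermite functions.

\subsection{Notations}

We fix $\delta\in(0,\frac12)$; the reader may take $\delta=\frac14$. Throughout, $t\geq2$ and
\[
\rho=(t+|x|^2)^{1/2}.
\]
The norm $\|\cdot\|_p$ is that of $L^p(\RR^2)$ at fixed time, and $U_y(t,x)=U(t,x-y)$. The Fourier transform is $\widehat h(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}h(x)\,dx$. The constants implied by $\lesssim$ and $\sim$ may depend on $\alpha,\beta,q,\delta$ and on the integers $j,k,n$ which label types. Only types of absolute value at most $4$ occur in the proof of the theorem.

\section{Types and transformation of the equation}\label{transformation}

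\subsection{The nonlinearity in physical space}

The function $q(\eta+\zeta,\eta)-1$ belongs to $C_c^\infty(\RR^4)$. Therefore
\[
2\pi\, q(\eta+\zeta,\eta)=\int e^{-i(y\cdot\eta+z\cdot\zeta)}\,d\mu(y,z),
\]
where $\mu$ is a multiple of the Dirac mass plus a Schwartz function. In particular $|\mu|$ has finite moments of every order. Taking Fourier transforms, and using $q(0,0)=0$, we find
\begin{equation}\label{kernel}
Q(U,V)=\int U_yV_z\,d\mu(y,z),\qquad \int d\mu=0 .
\end{equation}
Since $\mu$ is finite,
\begin{equation}\label{holder}
\|Q(U,V)\|_2+\|Q(V,U)\|_2\lesssim\|U\|_\infty\|V\|_2 .
\end{equation}

\subsection{The operators attached to a type}

For $k\in\mathbb{Z}$ let
\begin{equation}\label{Jk}
J_k=kx-2it\nabla=-2it\,e^{ik\theta}\,\nabla\, e^{-ik\theta}.
\end{equation}
We write $J_k^2U$ for the matrix $(J_{k,a}J_{k,b}U)_{a,b}$, and $|J_k|^2U$ for its trace.

For $k\neq0$, let $L_k=\p_t+\frac ik\Delta$, and call $\Phi=e^{it\Delta/k}U$ the \emph{$k$-profile} of $U$. Because
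\begin{equation}\label{galileo}
e^{-is\Delta}\,x\,e^{is\Delta}=x-2is\nabla,
\end{equation}
the $k$-profiles of $J_kU$ and $L_kU$ are $kx\Phi$ and $\p_t\Phi$. Expanding $|J_k|^2$ gives
\begin{equation}\label{Tk}
L_k=T_k+\frac1t-\frac{i}{4kt^2}|J_k|^2,\qquad\text{where}\quad T_k=\p_t+\frac xt\cdot\nabla+\frac{ik|x|^2}{4t^2}.
\end{equation}
The operators $J_k$ and $T_k$ obey the Leibniz rules
\begin{equation}\label{leibniz}
J_{j+k}(UV)=VJ_jU+UJ_kV,\qquad T_{j+k}(UV)=VT_jU+UT_kV .
\end{equation}
If $j$, $k$ and $n=j+k$ are nonzero, then \eqref{Tk} and \eqref{leibniz} yield
\begin{equation}\label{leibnizL}
L_n(tUV)=t\,(VL_jU+UL_kV)+\frac i{4t}\Big(\frac1jV|J_j|^2U+\frac1kU|J_k|^2V-\frac1n|J_n|^2(UV)\Big).
\end{equation}

\subsection{The normal form and the decomposition of $u$}

Let $k\neq0,1$. Then $\omega=1-\frac1k$ is positive and $L=L_k+i\omega\Delta$. Set
\[
H=|x|^2-t^2\Delta,\qquad A=\frac{\omega}{t^2}H-\frac it .
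\]
As $H$ is self-adjoint, $A$ is invertible. If $F$ has $k$-profile $\Phi$, we define $K_kF$ to be the function whose $k$-profile $\Gamma$ solves
\begin{equation}\label{defK}
A\Gamma=i\Phi .
\end{equation}
This equation can be rewritten as $i\omega\Delta\Gamma=\Phi+t^{-1}\Gamma+i\omega t^{-2}|x|^2\Gamma$. Consequently
\begin{equation}\label{error}
e^{it\Delta/k}\,(LK_kF-F)=\frac1t\p_t(t\Gamma)+\frac{i\omega}{t^2}|x|^2\Gamma .
\end{equation}
We shall see that the right-hand side is small, so that $K_k$ is an approximate inverse of $L$ on sources of type $k$.

Given a function $w$, define
\begin{equation}\label{ansatz}
F_+=\alpha Q(w,w),\quad F_-=\beta Q(\bar w,\bar w),\quad g_\pm=K_{\pm2}F_\pm,\quad u=w+g_++g_- .
\end{equation}
Let $u_0=e^{-it\Delta}u_*$ and $\DD F(t)=\int_2^te^{-i(t-s)\Delta}F(s)\,ds$. Duhamel's formula $u=u_0+\DD N(u)$ for (NLS) is then equivalent to
\begin{equation}\label{eqw}
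w=u_0+\sum_\pm(\DD F_\pm-K_{\pm2}F_\pm)+\DD\big(N(w+g_++g_-)-N(w)\big).
\end{equation}

\section{The main estimates and the proof of the theorem}\label{outline}

\subsection{The norms}

For $k\neq0$, a wave $U$ with $k$-profile $\Phi$ is measured by
\[
\|U\|_{X_k}=\sup_{t\geq2}\Big(\|\Phi\|_1+\|\jx\Phi\|_2+t^{-\delta}\||x|^2\Phi\|_2+t^{2-\delta}\|\p_t\Phi\|_2\Big).
\]
The dispersive estimate $\|e^{is\Delta}h\|_\infty\lesssim|s|^{-1}\|h\|_1$ and \eqref{galileo} give
\begin{equation}\label{Xk}
t\|U\|_\infty+\|U\|_2+\|J_kU\|_2+t^{-\delta}\|J_k^2U\|_2+t^{2-\delta}\|L_kU\|_2\lesssim\|U\|_{X_k}.
\end{equation}
Sources are measured by
\begin{align*}
\|F\|_{Y_k}=\sup_{t\geq2}\Big(&t\|F\|_2+t^{1-\delta}\|J_k^2F\|_2+t^{2-\delta}\|L_k(tF)\|_2\\
&+t^2\|\rho^{-1}F\|_2+t^{3-\delta}\|\rho^{-2}F\|_2\Big),
\end{align*}
the term with $L_k$ being omitted when $k=0$. The corrections $g_\pm$ will satisfy a stronger bound than a general wave:
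\[
\|G\|_{Z_k}=\|G\|_{X_k}+\sup_{t\geq2}\Big(t^{1-\delta}\|G\|_2+t^{(1-\delta)/2}\|\jx G\|_4\Big).
\]
The Banach spaces $X_k$, $Y_k$, $Z_k$ consist of continuous functions from $[2,\infty)$ to $L^2$. Derivatives are taken in the sense of distributions, and bounds on time derivatives hold for almost every $t$. Thus the profiles are locally Lipschitz with values in $L^2$. Complex conjugation maps $X_k$ isometrically onto $X_{-k}$, and $Z_k$ onto $Z_{-k}$.

At fixed time we also use a norm which does not distinguish between types:
\[
\|h\|_\Sigma=t\|h\|_2+\sum_{P,P'}\|PP'h\|_2,\qquad P,P'\in\{x_1,x_2,t\p_1,t\p_2\}.
\]
It controls $\|J_k^2h\|_2$ for every $k$.

\subsection{Three estimates}

\begin{proposition}\label{propQ}
If $j,k\neq0$, then $\|Q(U,V)\|_{Y_{j+k}}\lesssim\|U\|_{X_j}\|V\|_{X_k}$.
\end{proposition}

\begin{proposition}\label{propK}
Let $k\neq0,1$, let $\|F\|_{Y_k}\leq1$, and put $G=K_kF$. Then
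\begin{gather}
\|G\|_{Z_k}\lesssim1,\qquad \|LG-F\|_\Sigma\lesssim t^{-1+\delta},\label{K1}\\
\|G\|_\Sigma\lesssim t^2\|F\|_2,\qquad \|\rho G\|_2+t\|\nabla G\|_2\lesssim1 .\label{K2}
\end{gather}
\end{proposition}

\begin{proposition}\label{propD}
Let $j,k\neq0$.
\begin{itemize}
\item[(i)] If $k\neq1$, then $\|\DD F-K_kF\|_{X_1}\lesssim\|F\|_{Y_k}$.
\item[(ii)] If $j+k\neq0$, then $\|\DD Q(U,G)\|_{X_1}+\|\DD Q(G,U)\|_{X_1}\lesssim\|U\|_{X_j}\|G\|_{Z_k}$.
\item[(iii)] One has $\|\DD Q(G,G')\|_{X_1}\lesssim\|G\|_{Z_k}\|G'\|_{Z_{-k}}$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem~\ref{main}}

We solve \eqref{eqw} in $X_1$. The $1$-profile of $u_0$ is the constant $u_*$, so $\|u_0\|_{X_1}\lesssim\eps$. By Propositions~\ref{propQ} and~\ref{propK}, the maps $w\mapsto F_\pm\in Y_{\pm2}$ and $w\mapsto g_\pm\in Z_{\pm2}$ come from bounded real-bilinear maps. Proposition~\ref{propD}(i) therefore bounds the sum over $\pm$ in \eqref{eqw}.

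The difference $N(w+g_++g_-)-N(w)$ is a linear combination of terms $Q(U,V)$ and $Q(\bar U,\bar V)$, where $U,V\in\{w,g_+,g_-\}$ are not both equal to $w$. If $\{U,V\}=\{g_+,g_-\}$, Proposition~\ref{propD}(iii) applies. In all other cases the sum of the types is $\pm1$, $\pm3$ or $\pm4$, and Proposition~\ref{propD}(ii) applies. Hence \eqref{eqw} has the form
\[
w=u_0+B_2(w,w)+B_3(w,w,w)+B_4(w,w,w,w),
\]
with $B_2,B_3,B_4$ bounded and real-multilinear on $X_1$. For small $\eps$, the right-hand side is a contraction of the ball of radius $2\|u_0\|_{X_1}$. Its fixed point gives, through \eqref{ansatz}, a global solution $u$ of (NLS), and
\begin{equation}\label{final}
\|w-u_0\|_{X_1}+\|F_\pm\|_{Y_{\pm2}}+\|g_\pm\|_{Z_{\pm2}}\lesssim\eps^2 .
\end{equation}

It remains to read off the conclusions. By \eqref{K2} and \eqref{final},
\[
\|g_\pm\|_2+\|J_1g_\pm\|_2\lesssim\eps^2,\qquad \|J_1^2g_\pm\|_2\lesssim\eps^2t .
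\]
Adding the contributions of $u_0$ and $w-u_0$, we obtain $\|\jx f\|_2\lesssim\eps$ and
\[
\||x|^2f\|_2\lesssim\eps+\eps^2t^\delta+\eps^2t\lesssim\eps+\eps^2t .
\]
Next, $u$ is the sum of three terms $e^{-it\Delta/k}\Phi_k$, with $k\in\{1,2,-2\}$ and $\|\Phi_k\|_1\lesssim\eps$. Since $1/k\neq0,2$, the dispersive estimate bounds both $e^{-it\Delta}f=u$ and $e^{it\Delta}f=e^{2it\Delta}u$ by $C\eps/t$ in $L^\infty$. Finally, \eqref{final} gives
\[
\|\p_t(e^{it\Delta}w)\|_2\lesssim\eps^2t^{-2+\delta},\qquad \|g_\pm\|_2\lesssim\eps^2t^{-1+\delta}.
\]
So $f(t)$ has a limit $f_\infty$ in $L^2$, and $\|f(t)-f_\infty\|_2\lesssim\eps^2t^{-1+\delta}$.\qed

\section{Linear analysis: basic inequalities}\label{linear}

\subsection{Weighted and Gagliardo--Nirenberg inequalities}

Since $\|\rho^{-2}\|_2=\sqrt{\pi/t}$ and $\rho\geq\sqrt t$,
\begin{equation}\label{L1}
\|h\|_1+\|\rho h\|_2\lesssim t^{-1/2}\|\rho^2h\|_2 .
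\end{equation}
Note also that $\jx\leq\rho$.

The Gagliardo--Nirenberg inequalities~\cite{Nirenberg} on $\RR^2$ include
\[
\|\nabla h\|_4^2\lesssim\|h\|_\infty\|\nabla^2h\|_2,\qquad \|h\|_4^2\lesssim\|h\|_2\|\nabla h\|_2 .
\]
Applied to $h=e^{-ik\theta}U$, they become, by \eqref{Jk},
\begin{equation}\label{GN}
\|J_kU\|_4^2\lesssim\|U\|_\infty\|J_k^2U\|_2,\qquad \|U\|_4^2\lesssim t^{-1}\|U\|_2\|J_kU\|_2 .
\end{equation}

\subsection{The harmonic oscillator}

\begin{lemma}\label{osc}
Suppose that $h$ and $Hh$ belong to $L^2$. Then
\begin{gather}
\|h\|_\Sigma\sim\|Hh\|_2\sim t^2\|Ah\|_2=t^2\|A^*h\|_2,\label{elliptic}\\
\||x|\nabla h\|_2^2=-\operatorname{Re}\int|x|^2\,\bar h\,\Delta h\,dx+2\|h\|_2^2 .\label{ibp}
\end{gather}
Moreover, for each fixed $c\in\RR$,
\begin{equation}\label{invariance}
\|\rho^2e^{ict\Delta}h\|_2\leq\|e^{ict\Delta}h\|_\Sigma\lesssim_c\|h\|_\Sigma .
\end{equation}
\end{lemma}

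\begin{proof}
The Hermite functions of $x/\sqrt t$, suitably normalized, form an orthonormal basis of eigenfunctions of $H$, with eigenvalues $2t,4t,\dots$; see~\cite[Chapter 1]{Thangavelu}. In particular $2t\|h\|_2\leq\|Hh\|_2$. If $h$ is a finite combination of these functions, \eqref{ibp} is an integration by parts, and it gives
\[
\||x|^2h\|_2^2+t^4\|\Delta h\|_2^2+2t^2\||x|\nabla h\|_2^2=\|Hh\|_2^2+4t^2\|h\|_2^2\leq2\|Hh\|_2^2 .
\]
Together with $\|\nabla^2h\|_2=\|\Delta h\|_2$, this shows that $\|h\|_\Sigma\lesssim\|Hh\|_2$. The converse inequality is clear. Truncating the Hermite expansion extends both inequalities, and \eqref{ibp}, to general $h$. The rest of \eqref{elliptic} follows from
\[
\|Ah\|_2^2=\|A^*h\|_2^2=\omega^2t^{-4}\|Hh\|_2^2+t^{-2}\|h\|_2^2 .
\]
By \eqref{galileo}, conjugation by $e^{ict\Delta}$ turns each of $x_1,x_2,t\p_1,t\p_2$ into a linear combination of them, with coefficients depending only on $c$. This proves \eqref{invariance}.
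\end{proof}

\section{Bilinear analysis: estimates on $Q$}\label{bilinear}

We prove Proposition~\ref{propQ}. Let $n=j+k$, and let $U$, $V$ have norm at most $1$ in $X_j$, $X_k$. Translating a function translates its profiles, so
\begin{equation}\label{translation}
\|U_y\|_{X_j}\lesssim\langle y\rangle^2,\qquad \|V_z\|_{X_k}\lesssim\langle z\rangle^2 .
\end{equation}

\subsection{Control of the terms without a weight $\rho$}

By \eqref{kernel}, \eqref{translation} and the finiteness of the moments of $|\mu|$, it is enough to bound the first three terms of the $Y_n$ norm for the pointwise product $UV$. The functions $U,V$ are bounded, and by \eqref{Xk} their first time derivatives and second space derivatives are locally square integrable. This justifies the use of \eqref{leibniz} and \eqref{leibnizL}.

From \eqref{Xk} we get $\|UV\|_2\lesssim t^{-1}$. By \eqref{leibniz} and the first inequality in \eqref{GN},
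\[
\|J_n^2(UV)\|_2\lesssim\|V\|_\infty\|J_j^2U\|_2+\|J_jU\|_4\|J_kV\|_4+\|U\|_\infty\|J_k^2V\|_2\lesssim t^{-1+\delta}.
\]
If $n\neq0$, we insert this bound and \eqref{Xk} in \eqref{leibnizL}, and find
\[
\|L_n(tUV)\|_2\lesssim t\cdot t^{-1}\cdot t^{-2+\delta}+t^{-1}\cdot t^{-1+\delta}\lesssim t^{-2+\delta}.
\]

\subsection{Control of $\rho^{-1}Q(U,V)$ and $\rho^{-2}Q(U,V)$ in $L^2$}

This is the only place where we use $q(0,0)=0$. As $\mu$ has total mass zero,
\[
Q(U,V)=\int(U_yV_z-UV)\,d\mu=-\int\!\!\int_0^1\big(V_{sz}\,y\cdot\nabla U_{sy}+U_{sy}\,z\cdot\nabla V_{sz}\big)\,ds\,d\mu .
\]
By \eqref{translation} and symmetry, it is enough to bound $V\nabla U$. The definition of $J_j$ and the bound $|V|\lesssim t^{-1}$ give
\[
|V\nabla U|\lesssim t^{-2}\big(|J_jU|+\rho|U|\big).
\]
Hence $\|\rho^{-1}V\nabla U\|_2\lesssim t^{-2}$ and $\|\rho^{-2}V\nabla U\|_2\lesssim t^{-3}+t^{-2}\|\rho^{-1}U\|_2$. To finish, we split at $|x|=t$:
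\[
\|\rho^{-1}U\|_2\leq\|\rho^{-1}\|_{L^2(|x|\leq t)}\|U\|_\infty+t^{-1}\|U\|_2\lesssim t^{-1}\sqrt{\log(1+t)}\lesssim t^{-1+\delta}.
\]
This proves Proposition~\ref{propQ}.\qed

\section{Estimates on $g_\pm$}\label{sectiong}

We prove Proposition~\ref{propK}. Let $\Phi$ and $\Gamma$ be the $k$-profiles of $F$ and $G$. They are related by \eqref{defK}, and the hypothesis includes
\begin{equation}\label{hyp}
\||x|^2\Phi\|_2\lesssim t^{-1+\delta},\qquad \|\p_t(t\Phi)\|_2\leq t^{-2+\delta}.
\end{equation}

\subsection{Control of $G$ in $\Sigma$ and in $L^2$}

Lemma~\ref{osc} gives $\|G\|_\Sigma\lesssim\|\Gamma\|_\Sigma\lesssim t^2\|F\|_2$, which is the first half of \eqref{K2}. For $\psi\in L^2$, the same lemma gives
\[
|\langle\Gamma,\psi\rangle|=\big|\big\langle F,e^{-it\Delta/k}(A^*)^{-1}\psi\big\rangle\big|\lesssim\|\rho^{-2}F\|_2\,\|(A^*)^{-1}\psi\|_\Sigma\lesssim t^{-3+\delta}\,t^2\,\|\psi\|_2 .
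\]
Therefore
\begin{equation}\label{GL2}
\|G\|_2=\|\Gamma\|_2\lesssim t^{-1+\delta}.
\end{equation}

\subsection{Control of $|x|^2\Gamma$ in $\Sigma$}

Multiply \eqref{defK} by $|x|^2\bar\Gamma$, integrate, and take the real part. By \eqref{ibp},
\[
\omega\||x|\nabla\Gamma\|_2^2+\omega t^{-2}\||x|^2\Gamma\|_2^2\leq2\omega\|\Gamma\|_2^2+\||x|^2\Phi\|_2\|\Gamma\|_2 .
\]
With \eqref{hyp} and \eqref{GL2}, this yields
\begin{equation}\label{mixed}
t\||x|\nabla\Gamma\|_2+\||x|^2\Gamma\|_2\lesssim t^\delta .
\end{equation}
Now
\[
A(|x|^2\Gamma)=i|x|^2\Phi-4\omega(x\cdot\nabla\Gamma+\Gamma),
\]
and the right-hand side is $O(t^{-1+\delta})$ in $L^2$. By \eqref{elliptic},
\begin{equation}\label{x2G}
\||x|^2\Gamma\|_\Sigma\lesssim t^{1+\delta}.
\end{equation}

\subsection{Control of $\p_t(t\Gamma)$ and $LG-F$ in $\Sigma$}

The operator $A$ is an isomorphism from the domain of $H$ onto $L^2$. This domain does not depend on $t$, and $A$ depends smoothly on $t$. So we may differentiate the identity $A(t\Gamma)=it\Phi$, which gives
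\[
A\,\p_t(t\Gamma)=i\p_t(t\Phi)+2\omega t^{-2}|x|^2\Gamma-it^{-1}\Gamma .
\]
By \eqref{hyp}, \eqref{mixed} and \eqref{GL2}, each term on the right is $O(t^{-2+\delta})$ in $L^2$. Hence
\begin{equation}\label{dtG}
\|\p_t(t\Gamma)\|_\Sigma\lesssim t^\delta .
\end{equation}
Inserting \eqref{x2G} and \eqref{dtG} in \eqref{error}, and using \eqref{invariance}, we get $\|LG-F\|_\Sigma\lesssim t^{-1+\delta}$.

\subsection{Control of $G$ in $X_k$}

By \eqref{GL2} and \eqref{mixed}, $\|\rho^2\Gamma\|_2\lesssim t^\delta$. Then \eqref{L1} gives
\begin{equation}\label{GL1}
\|\Gamma\|_1+\|\rho\Gamma\|_2\lesssim t^{-1/2+\delta}\leq1 .
\end{equation}
Since $t\p_t\Gamma=\p_t(t\Gamma)-\Gamma$, the bounds \eqref{dtG} and \eqref{GL2} give $\|\p_t\Gamma\|_2\lesssim t^{-2+\delta}$. Thus $\|G\|_{X_k}\lesssim1$.

\subsection{Control of $xG$ in $L^2$ and in $L^4$}

By \eqref{galileo}, the $k$-profile of $xG$ is $(x+\frac{2it}k\nabla)\Gamma$. In view of \eqref{GL1}, we have $\|\rho G\|_2\lesssim1+t\|\nabla G\|_2$. Pairing \eqref{defK} with $\Gamma$, we find
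\[
\omega\|\nabla G\|_2^2\leq\operatorname{Re}\langle A\Gamma,\Gamma\rangle\leq|\langle F,G\rangle|\leq\|\rho^{-1}F\|_2\|\rho G\|_2\lesssim t^{-2}\big(1+t\|\nabla G\|_2\big).
\]
It follows that $t\|\nabla G\|_2\lesssim1$ and $\|\rho G\|_2\lesssim1$. This completes \eqref{K2}.

The same expression for the profile of $xG$, together with \eqref{mixed}, shows that $\|J_k(xG)\|_2\lesssim t^\delta$. We apply the second inequality in \eqref{GN} to $G$ and to the components of $xG$, and obtain
\[
\|\jx G\|_4^2\lesssim t^{-1+\delta}.
\]
With \eqref{GL2} and the bound in $X_k$, this gives $\|G\|_{Z_k}\lesssim1$. Proposition~\ref{propK} is proved.\qed

\section{Estimates on $w$}\label{sectionw}

We prove Proposition~\ref{propD}. By homogeneity, we may assume that all the norms on the right-hand sides are at most $1$.

\subsection{Sources which can be integrated directly}

\begin{lemma}\label{direct}
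If $t\|E\|_2+\|J_1^2E\|_2\lesssim t^{-1+\delta}$, then $\|\DD E\|_{X_1}\lesssim1$. This holds in particular if $\|E\|_\Sigma\lesssim t^{-1+\delta}$.
\end{lemma}

\begin{proof}
The $1$-profile $h$ of $\DD E$ vanishes at $t=2$, and $\p_th=e^{it\Delta}E$. So $\|\rho^2\p_th\|_2\lesssim t^{-1+\delta}$. This gives $\|\p_th\|_2\lesssim t^{-2+\delta}$ and, after integration, $\||x|^2h\|_2\lesssim t^\delta$. By \eqref{L1},
\[
\|\p_th\|_1+\|\jx\p_th\|_2\lesssim t^{-3/2+\delta},
\]
which is integrable because $\delta<\frac12$.
\end{proof}

\subsection{The quadratic terms: proof of (i)}

Let $G=K_kF$. Duhamel's formula for $G$ reads
\[
\DD F-G=-e^{-i(t-2)\Delta}G(2)-\DD(LG-F).
\]
The last term is bounded in $X_1$ by \eqref{K1} and Lemma~\ref{direct}. The first term on the right has the constant $1$-profile $-e^{2i\Delta}G(2)$. By \eqref{invariance} and \eqref{K2}, we have $\|\jx^2e^{2i\Delta}G(2)\|_2\lesssim1$, so this term is bounded in $X_1$ too.

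\subsection{The higher order terms of nonzero type: proof of (ii)}

Let $n=j+k\neq0$, and let $F$ be $Q(U,G)$ or $Q(G,U)$. By Proposition~\ref{propQ} and \eqref{holder},
\[
\|F\|_{Y_n}\lesssim1,\qquad \|F\|_2\lesssim\|U\|_\infty\|G\|_2\lesssim t^{-2+\delta}.
\]
If $n=1$, Lemma~\ref{direct} applies to $F$.

If $n\neq1$, then by (i) it suffices to bound $K_nF$ in $X_1$. Let $h$ be its $1$-profile. By \eqref{invariance} and Proposition~\ref{propK},
\[
\|\rho^2h\|_2\lesssim t^2\|F\|_2\lesssim t^\delta,\qquad \|\p_th\|_2\leq\|F\|_2+\|LK_nF-F\|_2\lesssim t^{-2+\delta}.
\]
Then \eqref{L1} gives $\|h\|_1+\|\jx h\|_2\lesssim1$, as required.

\subsection{The terms of type zero: proof of (iii)}

Let $E=Q(G,G')$. As $J_0=-2it\nabla$, Proposition~\ref{propQ} gives $t^2\|\Delta E\|_2\lesssim t^{-1+\delta}$. From \eqref{kernel} and the inequality $|x|^2\lesssim\langle y\rangle\langle z\rangle\langle x-y\rangle\langle x-z\rangle$, we get
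\[
\||x|^2E\|_2\lesssim\|\jx G\|_4\|\jx G'\|_4\lesssim t^{-1+\delta}.
\]
By \eqref{elliptic}, $\|E\|_\Sigma\lesssim\|HE\|_2\lesssim t^{-1+\delta}$, and Lemma~\ref{direct} applies. This ends the proof of Proposition~\ref{propD}, and hence of Theorem~\ref{main}.\qed

\end{document}
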